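# Sharp convergence rates for first-order mean field games with shocks and time-measurable data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlini, Coscetti and Silva proved, by compactness, that a semi-Lagrangian/Lagrange–Galerkin scheme converges for first-order mean field games with time-measurable data and $C^{1,1}$ Hamiltonians. We prove an explicit error bound for the same scheme, under weaker assumptions on the data and the mesh. For a variant without mollification, with monotone couplings and a bounded initial density, the Wasserstein error is $O(\sqrt{\Delta t+\Delta x})$, with no relation imposed between the steps. Vanishing viscosity converges at the same order. We extend these bounds to every compactly supported initial density and show that the last two are sharp. The value function may have shocks.

## 1. Introduction

We study, on $[0,T]\times\mathbb R^d$, the system
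$$
\begin{aligned}
-\partial_t v+H(t,x,Dv)&=f(t,x,m(t)), & v(T)&=g(\cdot,m(T)),\\
\partial_t m-\operatorname{div}\big(m\,D_pH(t,x,Dv)\big)&=0, & m(0)&=m_0,
\end{aligned}\tag{1}
$$
where $H(t,x,p)=\max_{a\in A}\{a\cdot p-\ell(t,x,a)\}$.

**Previous results.**

- Carlini, Coscetti and Silva [1, Theorem 4.11], extending [2, 3], analyse a scheme with steps $\Delta t,\Delta x$ and mollification radius $\varepsilon$. They assume $m_0\in L^p$ with $p>1$, $\Delta x=o(\Delta t)$ and $\Delta t=O(\varepsilon^2)$. They prove subsequential convergence, and full convergence if $f$ is strictly monotone and $g$ is monotone. They give no rate. The convergence results of [4, 5] are also qualitative.
- Mészáros and Osborne [6] obtain rates for a particle method under *displacement* monotonicity, a different regime in which $Dv$ is Lipschitz.
- For viscosity $\nu\to0$, Ciampa and Goffi [7], improving [8], prove $\|v^\nu-v\|_\infty\le C\nu^{1/2}$. They work on the torus, with uniformly convex $H$ and a quantitative monotonicity condition. For the density they obtain $W_2(m^\nu,m)\le C\nu^{1/8}$ under a uniform $W^{2,\infty}$ bound on $v^\nu$, which excludes shocks. See [9] for rates obtained through decoupling fields.

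To my knowledge, no rate was known for a discretization of (1) under Lasry–Lions monotonicity alone. Nor was a rate known for the density in the vanishing viscosity limit in the presence of shocks.

**What is new.** Under non-strict Lasry–Lions monotonicity we prove the following bounds on the 1-Wasserstein error, uniformly in time. Here $s=1-1/p$, and $\omega$ is the $L^1$-in-time error made by averaging $\ell$ over time steps.

| Approximation | $m_0\in L^\infty$ | $m_0\in L^p$ |
|---|---|---|
| Scheme of [1] | $(\varepsilon+\omega)^{1/2}$ | $(\varepsilon^s+\omega)^{s/(1+s)}$ |
| Variant without mollification | $(\Delta t+\Delta x)^{1/2}$ | $(\Delta t+\Delta x)^{s/2}$ |
| Vanishing viscosity | $\nu^{1/2}$ | $\nu^{s/2}$ |

The exponents in the last two rows are optimal; we do not claim this for the first row. The couplings need only be continuous in the measure.

Without monotonicity, the same quantities bound the residual in the exact fixed-point equation. This recovers [1, Theorem 4.11] and extends it to $p=1$ and to a larger range of meshes.

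**Method.** The main new tool is Lemma 1. It implies that the spatial average of the value function is $C^{1,1}$ with respect to perturbations of the cost. By duality, almost optimal populations are then close to the optimal one.

We combine this with three known ideas: the monotonicity argument of Lasry and Lions [10], the Markov chain interpretation of schemes [11, 12], and $L^1$ error estimates through semiconcavity [13, 14].

## 2. Setting and results

Let $B_R$ be the closed ball of radius $R$, and let $d_1$ be the 1-Wasserstein distance on $\mathcal P_1(\mathbb R^d)$. Let $\mathcal S_L$ be the set of $L$-Lipschitz functions $w$ such that $w-\frac L2|x|^2$ is concave. This set is stable under translations, averages and finite-valued infima.

Throughout, we assume the following for some $\Lambda\ge1$.

**(A1)** The set $A\subset B_\Lambda$ is nonempty, convex and compact. The cost $\ell$ is measurable in $t$ and continuous and convex in $a$, with $|\ell|\le\Lambda$ and $\ell(t,\cdot,a)\in\mathcal S_\Lambda$. The derivative $D_pH(t,\cdot,\cdot)$ exists and is $\Lambda$-Lipschitz.

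**(A2)** The coupling $f$ is measurable in $t$. Both $f$ and $g$ are continuous in the measure, are bounded by $\Lambda$, and belong to $\mathcal S_\Lambda$ as functions of $x$.

**(A3)** The initial datum $m_0$ is a probability density supported in $B_\Lambda$.

These follow from (H1)–(H4) of [1], after a modification on a null set of times; see [1, Proposition 2.1]. Note that $D_pH\in A$ is the maximizer in the definition of $H$. When stated, we also assume:

**(M)** For all $\mu,\mu'$ and a.e. $t$, $\int(f(t,x,\mu)-f(t,x,\mu'))\,d(\mu-\mu')\ge0$, and likewise for $g$.

Constants $C$ depend only on $d,T,\Lambda$ and on the fixed auxiliary quantities $K,K_0,L,\rho$ introduced below.

### Concentration of the initial density

Set
$$
\kappa(r)=\sup_{|E|\le r}\int_E m_0,\qquad \Psi(\delta)=\inf_{0<\lambda\le1}\Big(\kappa(\lambda)+\frac\delta\lambda\Big).
$$
The function $\kappa$ is the primitive of the decreasing rearrangement of $m_0$. Hence it is concave, $\kappa(0+)=\Psi(0+)=0$, and $r\le C\kappa(r)$ for $r\le1$. With $s=1-1/p$ and $\delta\le1$,
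$$
\kappa(r)\le\|m_0\|_p\,r^s,\qquad \Psi(\delta)\le(1+\|m_0\|_p)\,\delta^{s/(1+s)}.
$$
The set $\{m_0>\kappa(r)/r\}$ has measure at most $r$. So for each $r>0$ we can write
$$
m_0=m'+m'',\qquad 0\le m'\le\frac{\kappa(r)}r\mathbf 1_{B_\Lambda},\qquad m''\ge0,\quad\int m''\le\kappa(r).\tag{2}
$$

### The continuous problem

A *flow* is a Borel map $\mu:[0,T]\to\mathcal P_1$. Put $\mathbf d(\mu,\mu')=\sup_t d_1(\mu(t),\mu'(t))$. For a measurable control $\alpha:[0,T]\to A$, let $\gamma(t)=x-\int_0^t\alpha$ and
$$
J^\mu(x,\alpha)=\int_0^T\big[\ell(t,\gamma,\alpha)+f(t,\gamma,\mu(t))\big]dt+g(\gamma(T),\mu(T)).
$$
Let $v[\mu](t,x)$ be the corresponding value function. It is Lipschitz, and $v[\mu](t,\cdot)\in\mathcal S_C$. Put $\mathcal V[\mu]=\int v[\mu](0,x)m_0(x)\,dx$.

A solution of
$$
\partial_t m-\operatorname{div}\big(m\,D_pH(t,x,Dv[\mu])\big)=0,\qquad m(0)=m_0,\tag{3}
$$
is a continuous flow that has a density for a.e. $t$ and solves (3) in distributions. As in [1], a solution of (1) is a flow $m$ solving (3) with $\mu=m$, together with $v=v[m]$.

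A *strategy* is a random pair $(X,\alpha)$ with $X\sim m_0$. Its flow is $t\mapsto\operatorname{law}\gamma(t)$. Its *gap for $\mu$* is $\mathbb EJ^\mu(X,\alpha)-\mathcal V[\mu]\ge0$.

**Theorem 1 (stability).**

(a) For every flow $\mu$, equation (3) has a unique solution $\mathsf M[\mu]$, and $\|\mathsf M[\mu](t)\|_p\le C\|m_0\|_p$ for $1\le p\le\infty$. The flow $\tilde m$ of any strategy with gap at most $\delta$ for $\mu$ satisfies $\mathbf d(\tilde m,\mathsf M[\mu])\le C\Psi(\delta)$.

(b) System (1) has a solution. If $\mathbf d(\mu^n,\mathsf M[\mu^n])\to0$, then a subsequence of $\mu^n$ converges in $\mathbf d$ to a solution $m$, and along it $v[\mu^n]\to v[m]$ locally uniformly.

(c) Under (M), the solution $m^*$ is unique.

We measure errors by
$$
\mathcal E(\mu)=\begin{cases}\mathbf d(\mu,\mathsf M[\mu])+\mathbf d(\mu,m^*)&\text{if (M) holds},\\ \mathbf d(\mu,\mathsf M[\mu])&\text{otherwise.}\end{cases}
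$$

### The schemes

Let $\Delta t=T/N\le1/(4\Lambda)$, $\Delta t+\Delta x\le1$, $t_k=k\Delta t$ and $I_k=[t_k,t_{k+1})$. The nodes are $x_i=i\Delta x$ for $i\in\mathbb Z^d$, and the cells are $E_i=x_i+\Delta x[-\frac12,\frac12)^d$. Let $\beta_i$ be the multilinear nodal basis, $\mathcal I$ the associated interpolation, and $\Pi$ the operator of averaging on cells.

For $\alpha:I_k\to A$, write $\bar\alpha$ for its mean and put $\ell_k(x,\alpha)=\int_{I_k}\ell(t,x,\alpha(t))\,dt$. We identify $a\in A$ with a constant control. We also identify a sequence $(\mu_k)_{k\le N}$ with the flow $\mu$ equal to $\mu_k$ on $I_k$ and to $\mu_N$ at $T$.

Both schemes use $v_{N,i}=g(x_i,\mu_N)$ and
$$
v_{k,i}=\min_{a\in A}\big\{c_k(x_i,a)+\mathcal I[v_{k+1}](x_i-\Delta t\,a)\big\}+\int_{I_k}f(t,x_i,\mu_k)\,dt.\tag{4}
$$

**Scheme LG** is the scheme of [1]. Fix a smooth probability density $\rho$ with finite first moment and $D\rho,D^2\rho\in L^1$, and let $\rho_\varepsilon=\varepsilon^{-d}\rho(\cdot/\varepsilon)$. Take $c_k=\ell_k$ and $W_k=\rho_\varepsilon*\mathcal I[v_k]$, and set
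$$
\Phi_k(x)=x-\int_{I_k}D_pH(t,x,DW_k(x))\,dt.\tag{5}
$$
The densities are $\mu_0=\Pi m_0$ and $\mu_{k+1}=\Pi\big((\Phi_k)_\#\mu_k\big)$.

Define
$$
\omega_R=\sum_k\int_{I_k}\ \sup_{x\in B_{R+\Lambda T},\,a\in A}\Big|\ell(t,x,a)-\frac{\ell_k(x,a)}{\Delta t}\Big|\,dt.
$$
Since $\ell\in L^1(0,T;C(B_{R+\Lambda T}\times A))$, we always have $\omega_R\to0$ as $\Delta t\to0$. If $\ell$ has bounded variation in time with values in this space, then $\omega_R=O(\Delta t)$.

**Theorem 2.** For each $K_0$ there is $c>0$ with the following property. Suppose
$$
\varepsilon\le1,\qquad\Delta t\le c\,\varepsilon,\qquad\Delta x\le K_0\varepsilon^2 .
$$
Then Scheme LG has a solution. Every solution satisfies $\|\mu_k\|_p\le C\|m_0\|_p$ and
$$
\mathcal E(\mu)\le C\,\Psi\big(\kappa(\varepsilon)+\omega_\Lambda\big),\qquad
\max_{k,\ |x_i|\le R}|v_{k,i}-v[\mu](t_k,x_i)|\le C\sqrt{\Delta t+\Delta x}+\omega_R .
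$$

The mesh conditions of [1] eventually imply ours. Also, $d_1(\mu_k,\mu_{k+1})\le C\Delta t$ (see Section 5), so the choice of time interpolation is immaterial. Theorems 1 and 2 therefore contain [1, Theorem 4.11]. The weak $L^p$ convergence stated there follows from the $L^p$ bound.

**Scheme MC** is a Markov chain scheme without mollification. It averages $H$ in time instead of $\ell$:
$$
c_k(x,a)=\min_{\bar\alpha=a}\ell_k(x,\alpha)=\sup_p\Big\{\Delta t\,a\cdot p-\int_{I_k}H(t,x,p)\,dt\Big\}.
$$
By weak compactness and convexity, the minimum is attained and is convex and lower semicontinuous in $a$. The second formula follows by biconjugation. If $\ell$ does not depend on $t$ in $I_k$, then $c_k=\Delta t\,\ell$.

The measures are $\mu_k=\sum_i\mu_{k,i}\delta_{x_i}$, with
$$
\mu_{0,i}=\int_{E_i}m_0,\qquad\mu_{k+1,j}=\sum_i\mu_{k,i}\int_A\beta_j(x_i-\Delta t\,a)\,\sigma_{k,i}(da).
$$
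Each $\sigma_{k,i}$ is a probability measure on the minimizers in (4). Transporting mass by the discrete optimal controls is not new; see [4, 5].

**Theorem 3.** Let $h=\Delta t+\Delta x$. Scheme MC has a solution, and every solution satisfies
$$
\mathcal E(\mu)\le C\kappa(\sqrt h),\qquad\sup_{k,i}|v_{k,i}-v[\mu](t_k,x_i)|\le C\sqrt h .
$$

No time regularity enters this bound. If (M) holds and $f,g$ are $L$-Lipschitz in the measure, then $\|v[\mu]-v[m^*]\|_\infty\le L(1+T)\mathcal E(\mu)$. In that case both theorems also give rates for $v_{k,i}-v[m^*]$.

### Vanishing viscosity and sharpness

Consider $X_t=X_0-\int_0^t\alpha+\sqrt{2\nu}\,\mathsf B_t$, where $X_0\sim m_0$, $\mathsf B$ is a Brownian motion for the underlying filtration, and $\alpha$ is progressively measurable with values in $A$. Let $m^\nu(t)=\operatorname{law}X_t$. We call $m^\nu$ a *viscous equilibrium* if $\alpha$ minimizes the expected cost with the flow $m^\nu$ held fixed. This is the probabilistic form of (1) with the terms $-\nu\Delta v$ and $-\nu\Delta m$ added.

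**Theorem 4.** For $\nu\le\min\{T,1/(4\Lambda)\}$, every viscous equilibrium satisfies $\mathcal E(m^\nu)\le C\kappa(\sqrt\nu)$. Under (M), also $\sup_tW_2(m^\nu(t),m^*(t))^2\le C\kappa(\sqrt\nu)$.

**Theorem 5.** There are data in dimension one, satisfying (A1), (A2) and (M), and a constant $c>0$ such that the following holds. For every nonincreasing probability density $m_0$ on $[1,2]$:

- Scheme MC with $\Delta x=2\Delta t$ has $\mathbf d(\mu,m^*)\ge c\kappa(\sqrt h)$ along a sequence $h\to0$.
- For small $\nu$, both $d_1(m^\nu(T),m^*(T))$ and $W_2(m^\nu(T),m^*(T))^2$ are at least $c\kappa(\sqrt\nu)$.

Taking $m_0$ uniform, or $m_0\propto(x-1)^{-b}$ with $b\uparrow1/p$, shows that the last two rows of the table are optimal.

## 3. Stability of the optimal flow

Fix $\lambda\in(0,1]$ and put $\chi(x)=e^{-|x|}$. For a function $\varphi$ of a real parameter $\theta$, write
$$
\Box\varphi=\varphi(\lambda)+\varphi(-\lambda)-2\varphi(0).
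$$

**Lemma 1.** Let $w(x,\theta)$ be defined on $\mathbb R^d\times(-2\lambda,2\lambda)$ and $L$-Lipschitz in $x$. Suppose that $w-\frac L2(|x|^2+\theta^2)$ is jointly concave. Then, for each $t$,
$$
\Box\int\chi\,H(t,x,D_xw)\,dx\le C\int\chi\,(L\lambda^2-\Box w)\,dx .
$$

*Proof.* First suppose that $w$ and $H(t,\cdot,\cdot)$ are smooth, and that the derivatives of $w$ grow at most linearly. Put
$$
z=L-w_{\theta\theta},\qquad S=L\,\mathrm{Id}-D_x^2w,\qquad q=D_xw_\theta .
$$
Let $a=D_pH$ and $B=D^2_{pp}H\ge0$, both evaluated at $(t,x,D_xw)$. Joint concavity says that
$$
\begin{pmatrix}S&-q\\-q^{\mathsf T}&z\end{pmatrix}\ge0 .
$$
Thus $z\ge0$ and $qq^{\mathsf T}\le zS$, and so $Bq\cdot q\le z\operatorname{tr}(BS)$. Moreover,
$$
\operatorname{div}_xa=\operatorname{tr}D^2_{xp}H+L\operatorname{tr}B-\operatorname{tr}(BS)\le C-\operatorname{tr}(BS).\tag{6}
$$
Consequently
$$
\partial_\theta^2\big[H(t,x,D_xw)\big]=Bq\cdot q-a\cdot D_xz\le Cz-\operatorname{div}_x(za).
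$$
Integrate against $\chi$. Since $|a|\le\Lambda$ and $|D\chi|\le\chi$, we get $\partial_\theta^2\int\chi H\le C\int\chi z$. Integrating this against $(\lambda-|\theta|)_+\,d\theta$ gives the claim.

In general, mollify $w$ in $(x,\theta)$ and $H$ in $(x,p)$. This preserves the constants used above. For each fixed $\theta\in\{0,\pm\lambda\}$, the mollified functions converge locally uniformly and are uniformly semiconcave. Their $x$-gradients therefore converge a.e., and dominated convergence applies. ∎

Fix a standard mollifier $\eta$ supported in $B_1$. A *$\lambda$-test function* is $\phi=\eta_\lambda*\phi_0$ with $\phi_0$ 1-Lipschitz. It satisfies $|D\phi|\le1$ and $|D^2\phi|\le C/\lambda$. For measures $\pi,\pi'\in\mathcal P_1$,
$$
d_1(\pi,\pi')\le2\lambda+\sup_\phi\int\phi\,d(\pi-\pi').\tag{7}
$$
Given a flow $\mu$, a time $\tau$ and a $\lambda$-test function $\phi$, define
$$
u^\theta(x)=\inf_\alpha\big\{J^\mu(x,\alpha)+\theta\phi(\gamma(\tau))\big\}.\tag{8}
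$$

**Proposition 2.** If $m$ is the flow of a strategy with gap zero for $\mu$, then
$$
\int u^\lambda m_0\ \ge\ \mathcal V[\mu]+\lambda\int\phi\,dm(\tau)-C\lambda\kappa(\lambda).
$$

*Proof.* Let $w(t,x,\theta)$ be the value function on $[t,\tau]$ with terminal cost $v[\mu](\tau,\cdot)+\theta\phi$. By dynamic programming, $w(0,\cdot,\theta)=u^\theta$.

For $|\theta|<2\lambda$, the Hessian of $(x,\theta)\mapsto\theta\phi(x)$ is bounded by $C$. For a fixed control, changing $x$ only translates the trajectory. Hence each cost, and therefore their infimum $w(t,\cdot,\cdot)$, satisfies the hypotheses of Lemma 1 with a uniform constant $L$.

For each $\theta$, the function $w$ is Lipschitz in $(t,x)$ and
$$
\partial_tw=H(t,x,D_xw)-f(t,x,\mu(t))\quad\text{a.e.}\tag{9}
$$
Indeed, at a point of differentiability, dynamic programming gives
$$
r\,\partial_tw(t,x)=\int_t^{t+r}\big[H(t',x,D_xw(t,x))-f(t',x,\mu(t'))\big]dt'+o(r).
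$$
Since $H-f$ is uniformly Lipschitz in $(x,p)$, almost every $t$ is a Lebesgue point for all $(x,p)$ simultaneously. This proves (9); compare [1, Proposition 3.7].

Let $Z(t)=\int\chi\,(L\lambda^2-\Box w(t))\,dx$. The term $f$ does not depend on $\theta$, so (9) and Lemma 1 give $Z'\ge-CZ$ a.e. The terminal cost is affine in $\theta$, so $Z(\tau)=L\lambda^2\int\chi$. Hence $Z(0)\le C\lambda^2$.

Put $e=2u^0-u^\lambda-u^{-\lambda}$. As $u^\theta$ is concave in $\theta$, we have $e\ge0$. The bound on $Z(0)$ thus gives $\int_{B_\Lambda}e\le C\lambda^2$. Also $e\le2\Lambda T\lambda$, because $|u^\theta-u^0-\theta\phi|\le|\theta|\Lambda T$. By (2) with $r=\lambda$,
$$
\int(2u^0-u^\lambda-u^{-\lambda})\,m_0\le C\lambda\kappa(\lambda).
$$
Finally, using the given strategy as a competitor in (8),
$$
\int u^{-\lambda}m_0\le\mathcal V[\mu]-\lambda\int\phi\,dm(\tau).
$$
Since $\int u^0m_0=\mathcal V[\mu]$, the last two inequalities give the result. ∎

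### Proof of Theorem 1

**(a)** Write $v=v[\mu]$. The field $b_r=-D_pH(t,x,D(\eta_r*v))$ is bounded by $\Lambda$ and Lipschitz in $x$. By (6) and mollification of $H$, it satisfies $\operatorname{div}b_r\ge-C$. Its flow map thus has Jacobian at least $e^{-CT}$. The images $m_r(t)$ of $m_0$ therefore satisfy
$$
m_r(t)(E)\le C\kappa(|E|),\qquad\|m_r(t)\|_p\le C\|m_0\|_p .
$$
They lie in the compact convex set $\mathcal K$ of $\Lambda$-Lipschitz flows supported in $B_{\Lambda(1+T)}$. As $r\to0$, a subsequence converges in $\mathcal K$ and, by uniform integrability, weakly in $L^1$. The fields $b_r$ converge boundedly a.e., so the limit solves (3) and obeys the same bounds.

Now let $m$ be any solution of (3). The superposition principle [15, Theorem 8.2.1] states that a continuous probability solution of a continuity equation with bounded Borel velocity consists of the time marginals of a random integral curve $\gamma$. Since $m$ has a density, almost surely $v$ is differentiable and satisfies (9) at $(t,\gamma(t))$ for a.e. $t$. With $\alpha=-\dot\gamma=D_pH(t,\gamma,Dv)$,
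$$
\tfrac{d}{dt}v(t,\gamma(t))=H-f-\alpha\cdot Dv=-\ell-f .
$$
So $m$ is the flow of a strategy with gap zero.

If $\tilde m$ is the flow of a strategy with gap at most $\delta$, then
$$
\int u^\lambda m_0\le\mathcal V[\mu]+\delta+\lambda\int\phi\,d\tilde m(\tau).
$$
Proposition 2 and (7) give $d_1(m(\tau),\tilde m(\tau))\le C\kappa(\lambda)+\delta/\lambda$. Minimizing over $\lambda$ proves the estimate. The case $\delta=0$ gives uniqueness.

**(b)** Let $\mathbf d(\mu^n,\mu)\to0$. By (A2) and dominated convergence, the costs converge uniformly over controls, initial times and bounded sets of initial points. So $v[\mu^n]\to v[\mu]$ locally uniformly, and optimal strategies for $\mu^n$ have vanishing gap for $\mu$. By (a), $\mathsf M$ is continuous. Its values lie in $\mathcal K$. Schauder's theorem gives a fixed point, and compactness of $\mathcal K$ gives the assertion about sequences.

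**(c)** Let $m^*$ be a solution, and put
$$
\mathcal B(\mu',\mu)=\int_0^T\!\!\int f(t,x,\mu'(t))\,d\mu(t)\,dt+\int g(x,\mu'(T))\,d\mu(T).
$$
Use an optimal strategy with flow $m^*$ as a competitor for an arbitrary flow $\mu$, and then apply (M):
$$
\mathcal V[\mu]-\mathcal V[m^*]\le\mathcal B(\mu,m^*)-\mathcal B(m^*,m^*)\le\mathcal B(\mu,\mu)-\mathcal B(m^*,\mu).\tag{10}
$$
Thus, for a strategy with flow $\mu$, the gap for $m^*$ is at most the gap for $\mu$. If $\mu$ is another solution, its optimal strategy has gap zero for $m^*$, and (a) gives $\mu=m^*$. ∎

## 4. A general error estimate

Fix $K\ge\Lambda+\Lambda^3$ and $h\in[\Delta t,1]$. A *move* on $I_k$ is a control $\alpha:I_k\to A$ together with a probability measure $P$ on $\mathbb R^d$ such that
$$
\int\big(|\xi|+h^{-2}|\xi|^3\big)\,dP\le K\Delta t,\qquad\Big|\int\xi\,dP+\int_{I_k}\alpha\Big|\le Kh\Delta t.\tag{11}
$$
For example, any $\alpha$ with the Dirac mass at $-\int_{I_k}\alpha$ is a move.

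A *chain* consists of random points $X_k$ and random controls $\alpha_k:I_k\to A$, adapted to a filtration $(\mathcal F_k)$. We require that $\alpha_k$ and the conditional law of $X_{k+1}-X_k$ given $\mathcal F_k$ almost surely form a move. The cost of the chain is
$$
\mathcal C^\mu=\sum_{k<N}\ell_k(X_k,\alpha_k)+\sum_{k\le N}F_k^\mu(X_k),
$$
where $F_k^\mu=\int_{I_k}f(t,\cdot,\mu(t))\,dt$ for $k<N$, and $F^\mu_N=g(\cdot,\mu(T))$.

Let $\gamma$ be the exact trajectory from $X_0$ with the same controls. By (11), $\int|\xi|^2dP\le Kh\Delta t$. Hence $X_k-\gamma(t_k)$ is a martingale of variance at most $KTh$, plus a term bounded by $KTh$. Therefore
$$
\mathbb E\big[\,|X_k-\gamma(t_k)|^2\mid\mathcal F_0\big]\le Ch.\tag{12}
$$

Call a function $e$ *small* if $0\le e\le C$ a.e. and $\int_{B_R}e\le C_Rh$ for every $R$.

**Lemma 3.** Let $V,W\in\mathcal S_L$ with $\|V-W\|_\infty\le Lh$. Then $|DV-DW|^2$ is small, and so is
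$$
e_V(x)=\sup_{y\ne0}\frac{|V(x+y)-V(x)-DV(x)\cdot y|}{|y|+h^{-2}|y|^3}.
$$

*Proof.* Both functions are bounded. Take a nonnegative $\zeta\in C_c^\infty$ equal to $1$ on $B_R$.

For the first function, mollification reduces us to smooth $V,W$. Integration by parts gives
$$
\int\zeta|DV-DW|^2\le Lh\int\big(\zeta|\Delta V|+\zeta|\Delta W|+2L|D\zeta|\big).
$$
The last integral is at most $C_R$, because $|\Delta V|\le2dL-\Delta V$ and $-\int\zeta\Delta V=\int D\zeta\cdot DV$, and likewise for $W$.

For the second, fix a point $x$ of differentiability. The function
$$
G(y)=V(x)+DV(x)\cdot y+\tfrac L2|y|^2-V(x+y)
$$
is convex and nonnegative, and $G(0)=0$. With $\mathbf e_i$ the coordinate vectors, put
$$
\Gamma_r(x)=\frac1r\sum_{i,\pm}G(\pm r\mathbf e_i)=\frac1r\sum_i\big[2V(x)-V(x+r\mathbf e_i)-V(x-r\mathbf e_i)+Lr^2\big].
$$
Moving one finite difference onto $\zeta$ shows that $\int\zeta\,\Gamma_r\le C_Rr$ for every $r>0$.

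If $|y|_1:=\sum_i|y_i|\le r$, then $y$ is a convex combination of $0$ and the points $\operatorname{sgn}(y_i)r\mathbf e_i$, the latter with weights $|y_i|/r$. So $G(y)\le|y|\Gamma_r(x)$, and the numerator in $e_V$ is at most $|y|(\Gamma_r(x)+Lr)$.

Choose $r=2^jh$, with $j\ge0$ minimal such that $|y|_1\le r$. Then $1+|y|^2/h^2\ge4^j/(4d)$. Hence
$$
e_V\le4d\sum_{j\ge0}4^{-j}\big(\Gamma_{2^jh}+L2^jh\big),
$$
whose integral over $B_R$ is at most $C_Rh$. ∎

Now take functions $F_k\in\mathcal S_{L_k}$ with $\sum_kL_k\le C$, and nonempty sets $\mathcal Q_k$ of moves. Define $V_N=F_N$ and
$$
V_k(x)=F_k(x)+\inf_{(\alpha,P)\in\mathcal Q_k}\Big\{\ell_k(x,\alpha)+\int V_{k+1}(x+\xi)\,dP\Big\},\qquad x\in\mathbb R^d.\tag{13}
$$
The sets $\mathcal Q_k$ do not depend on $x$, so $V_k\in\mathcal S_C$ by induction.

**Lemma 4.** Let $W_k\in C^2\cap\mathcal S_L$ satisfy
$$
\|W_k-V_{k+1}\|_\infty\le Lh,\qquad\Delta t\,\|D^2W_k\|_\infty\le\frac1{4\Lambda}.
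$$
Put $\alpha_k^x(t)=D_pH(t,x,DW_k(x))$, and define $\Phi_k$ by (5).

(i) For every Borel set $E$, $|\Phi_k^{-1}(E)|\le(1+C\Delta t)|E|$.

(ii) There is a small function $e_k$ such that, for a.e. $x$ and every $P$ making $(\alpha_k^x,P)$ a move,
$$
F_k(x)+\ell_k(x,\alpha_k^x)+\int V_{k+1}(x+\xi)\,dP\le V_k(x)+\Delta t\,e_k(x).
$$

*Proof.* (i) Suppose first that $H$ is smooth in $(x,p)$. Then $\|D\Phi_k-\mathrm{Id}\|\le\frac12$, so $\Phi_k$ is a diffeomorphism with Jacobian at least $2^{-d}$. With $B\ge0$ the time average of $D^2_{pp}H$,
$$
D\Phi_k=\mathrm{Id}+\Delta t\,B\,(L\,\mathrm{Id}-D^2W_k)+O(\Delta t).
$$
A product of two positive semidefinite matrices has nonnegative eigenvalues, and the determinant is Lipschitz on bounded sets. Thus $\det D\Phi_k\ge1-C\Delta t$. It follows that $\int\psi\circ\Phi_k\le(1+C\Delta t)\int\psi$ for nonnegative $\psi\in C_c$. This inequality passes to general $H$ by mollification and Fatou's lemma.

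(ii) Put $p=DV_{k+1}(x)$ and $q=DW_k(x)$. By (11), for every move the expression in braces in (13) equals
$$
V_{k+1}(x)+\int_{I_k}\big[\ell(t,x,\alpha)-p\cdot\alpha\big]dt
$$
up to an error of at most $C\Delta t\,(e_{V_{k+1}}(x)+h)$. The integrand is always at least $-H(t,x,p)$. For $\alpha=\alpha_k^x$ it equals
$$
-H(t,x,q)-D_pH(t,x,q)\cdot(p-q)\le-H(t,x,p)+\tfrac\Lambda2|p-q|^2 .
$$
So we may take $e_k=C\big(e_{V_{k+1}}+h+|DV_{k+1}-DW_k|^2\big)$, which is small by Lemma 3. ∎

**Proposition 5.** Suppose that a chain, a flow $\mu$ and a number $\delta\ge0$ satisfy:

- $d_1(\operatorname{law}X_0,m_0)\le Kh$;
- $d_1(\operatorname{law}X_k,\mu(t))\le Kh$ for $t\in I_k$, and for $(k,t)=(N,T)$;
- $\mathbb E\,\mathcal C^\mu\le\mathcal V[\mu]+\delta$.

Then $\mathcal E(\mu)\le C\Psi\big(\delta+\sqrt h\,\kappa(\sqrt h)\big)$.

*Proof.* **Step 1: a lower bound for perturbed costs.** Let $\mu'$ be any flow, $n\le N$, and $\phi$ a $\lambda$-test function. Define $u^\lambda$ by (8) for $\mu'$ and $\tau=t_n$. Put $\mathcal C=\mathcal C^{\mu'}+\lambda\phi(X_n)$. We claim that
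$$
\mathbb E\,\mathcal C\ge\int u^\lambda m_0-C\sqrt h\,\kappa(\sqrt h).\tag{14}
$$

Use (13) with all moves allowed and $F_k=F_k^{\mu'}+\mathbf 1_{k=n}\lambda\phi$. This is permitted because $\lambda\phi\in\mathcal S_C$. Backward induction gives $\mathbb E[\mathcal C\mid\mathcal F_0]\ge V_0(X_0)$. By (12) and the Lipschitz bounds, also $\mathbb E[\mathcal C\mid\mathcal F_0]\ge u^\lambda(X_0)-C\sqrt h$. The maximum of these two lower bounds is a $C$-Lipschitz function of $X_0$. Therefore
$$
\mathbb E\,\mathcal C\ge\int u^\lambda m_0-\int\min\{(u^\lambda-V_0)_+,\,C\sqrt h\}\,m_0-Ch.\tag{15}
$$

Apply Lemma 4 with $W_k=\eta_{C'h}*V_{k+1}$, where $C'$ is a large constant. Put $y_0=x$ and $y_{k+1}=\Phi_k(y_k)$. The controls $\alpha_k^{y_k}$ generate an exact trajectory through the points $y_k$. Sum (ii) with the corresponding Dirac moves. Freezing the position on each time step changes the cost by $O(\Delta t)$, so
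$$
u^\lambda(x)\le V_0(x)+C\Delta t+\Delta t\sum_ke_k(y_k).
$$
This holds for a.e. $x$, since by (i) preimages of null sets are null. For $x\in B_\Lambda$, all the $y_k$ lie in $B_{\Lambda(1+T)}$. Using (i) again, we get $\int_{B_\Lambda}(u^\lambda-V_0)_+\le Ch$. Now (15) and (2) with $r=\sqrt h$ give (14), because $h\le C\sqrt h\,\kappa(\sqrt h)$.

**Step 2: duality.** Suppose that $\mathbb E\,\mathcal C^{\mu'}\le\mathcal V[\mu']+\delta'$. By (14) and Proposition 2,
$$
\lambda\int\phi\,d\big(\mathsf M[\mu'](t_n)-\operatorname{law}X_n\big)\le\delta'+C\sqrt h\,\kappa(\sqrt h)+C\lambda\kappa(\lambda).
$$
Apply (7). Passing from $\operatorname{law}X_n$ to $\mu$, and from grid times to all times, costs $Ch$. Minimizing over $\lambda$ gives
$$
\mathbf d(\mu,\mathsf M[\mu'])\le C\Psi\big(\delta'+\sqrt h\,\kappa(\sqrt h)\big).
$$
Taking $\mu'=\mu$ and $\delta'=\delta$ bounds $\mathbf d(\mu,\mathsf M[\mu])$.

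**Step 3: monotonicity.** For every flow $\mu'$ we have $\mathbb E\sum_kF_k^{\mu'}(X_k)=\mathcal B(\mu',\mu)+O(h)$. Under (M), inequality (10) therefore gives
$$
\mathbb E\,\mathcal C^{m^*}-\mathcal V[m^*]\le\mathbb E\,\mathcal C^\mu-\mathcal V[\mu]+Ch\le\delta+Ch .
$$
Apply Step 2 with $\mu'=m^*=\mathsf M[m^*]$. ∎

## 5. Proofs of Theorems 2–4

In each application, $K$ is a sufficiently large constant.

### The discrete value function

For $a\in A$, let $P_a=\sum_j\beta_j(-\Delta t\,a)\delta_{x_j}$. This measure has mean $-\Delta t\,a$ and is supported in $B_{C(\Delta t+\Delta x)}$. Each coordinate has a constant weak sign on its support, so $\int|\xi|_1\,dP_a=\Delta t|a|_1$. Thus $(\alpha,P_{\bar\alpha})$ is a move whenever $\Delta t+\Delta x\le Ch$.

Use these moves in (13), with $F_k=F_k^\mu$. Allow only constant controls for Scheme LG, and all controls for Scheme MC. By translation invariance of the basis, $v_{k,i}=V_k(x_i)$. The grid values are therefore restrictions of functions in $\mathcal S_C$.

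**Lemma 6.** Let $h_0=\Delta t+\Delta x$. For $x\in B_R$,
$$
-C\sqrt{h_0}\le V_k(x)-v[\mu](t_k,x)\le Ch_0+\omega_R .
$$
For Scheme MC, the term $\omega_R$ can be omitted.

*Proof.* For the lower bound, choose minimizing moves on the countable set $x+\Delta x\,\mathbb Z^d$. They define a chain started at $(t_k,x)$ with expected cost $V_k(x)$. Apply (12) with $h=h_0$, together with the Lipschitz bounds.

For the upper bound, take any control $\alpha$, with trajectory $\gamma$ from $(t_k,x)$ and means $a_j$ on $I_j$. Let $X_k=x$, and let the later increments be independent with laws $P_{a_j}$. Then $\mathbb EX_j=\gamma(t_j)$ and $\mathbb E|X_j-\gamma(t_j)|^2\le Ch_0$. Every $w\in\mathcal S_L$ satisfies
$$
\mathbb Ew(X)\le w(\mathbb EX)+\tfrac L2\mathbb E|X-\mathbb EX|^2.\tag{16}
$$
For Scheme MC, iterating (13) and using (16) bounds $V_k(x)$ by the cost of $\alpha$ plus $Ch_0$.

For Scheme LG, the same argument produces $\ell_j(\gamma(t_j),a_j)$ in place of $\ell_j(\gamma(t_j),\alpha)$. Put $\bar\ell_j(y,a)=\ell_j(y,a)/\Delta t$ for $a\in A$. By Jensen's inequality, $\ell_j(y,a_j)\le\int_{I_j}\bar\ell_j(y,\alpha(t))\,dt$. So the total excess is at most $\omega_R$. ∎

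### Proof of Theorem 2

Take $h=\varepsilon$.

*The feedback.* We have $\|\mathcal I[v_k]-V_k\|_\infty\le C\Delta x$ and $\|V_k-V_{k+1}\|_\infty\le C\Delta t$. Write
$$
W_k=\rho_\varepsilon*V_k+\rho_\varepsilon*(\mathcal I[v_k]-V_k).
$$
The second term has $C^2$ norm at most $C\Delta x/\varepsilon^2\le C$. Hence
$$
W_k\in\mathcal S_C,\qquad\|W_k-V_{k+1}\|_\infty\le C\varepsilon,\qquad\|D^2W_k\|_\infty\le C/\varepsilon .
$$
So Lemma 4 applies when $c$ is small.

By Lemma 4(i), the positive linear operator $\Pi\circ(\Phi_k)_\#$ has norm $1$ on $L^1$ and norm at most $1+C\Delta t$ on $L^\infty$. Interpolation gives the $L^p$ bound.

*Existence.* We use Brouwer's theorem, as in [1]. Only finitely many cells can be reached. The values $v_{k,i}$ and $\Phi_k(x)$ depend continuously on the input masses. Preimages of cell boundaries are null by Lemma 4(i), so the output masses also depend continuously on the input.

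*The chain.* Let $\langle y\rangle$ denote the centre of the cell containing $y$. Take $X_0\sim\mu_0$. When $X_k\in E_i$, draw a fresh uniform point $Y\in E_i$ and set
$$
\xi=\langle\Phi_k(Y)\rangle-x_i,\qquad X_{k+1}=X_k+\xi,\qquad\alpha_k=\alpha_k^{X_k}.
$$
A lattice translation maps the uniform law on a cell to the uniform law on a cell. By induction, $X_k\sim\mu_k$.

We check (11). For a fixed vector $y$, the random vector $\langle Y+y\rangle-x_i$ has mean $y$, and each of its coordinates has a constant weak sign. Let $y^-$ and $y^+$ be the coordinatewise infimum and supremum of $\Phi_k(x)-x$ over $E_i$. Then
$$
|y^\pm|\le C\Delta t,\qquad|y^+-y^-|\le C\Delta t\,\Delta x/\varepsilon\le C\varepsilon\Delta t .
$$
Rounding is monotone, so, coordinatewise,
$$
\langle Y+y^-\rangle-x_i\le\xi\le\langle Y+y^+\rangle-x_i .
$$
Conditionally on $X_k$, we obtain $y^-\le\mathbb E\xi\le y^+$ and $\mathbb E|\xi|\le|y^-|_1+|y^+|_1\le C\Delta t$. Also $|\xi|\le C\varepsilon$. Since $-\int_{I_k}\alpha_k=\Phi_k(X_k)-X_k$ lies between $y^-$ and $y^+$, this proves (11). It also shows that $d_1(\mu_k,\mu_{k+1})\le C\Delta t$.

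*The cost.* Summing Lemma 4(ii) along the chain gives
$$
\mathbb E\,\mathcal C^\mu\le\mathbb EV_0(X_0)+\Delta t\sum_k\mathbb Ee_k(X_k).
$$
By (12) and Chebyshev's inequality, $\mathbb P(|X_k|>R)\le C\varepsilon$ for a fixed $R$. Propagating (2) with $r=\varepsilon$ splits $\mu_k$ into a density bounded by $C\kappa(\varepsilon)/\varepsilon$ and a part of mass at most $\kappa(\varepsilon)$. As $e_k$ is small, $\mathbb Ee_k(X_k)\le C\kappa(\varepsilon)$.

Moreover, $\mathbb EV_0(X_0)\le\int V_0m_0+C\Delta x$. Lemma 6 now yields
$$
\mathbb E\,\mathcal C^\mu\le\mathcal V[\mu]+C\kappa(\varepsilon)+\omega_\Lambda .
$$
By concavity, $\sqrt\varepsilon\,\kappa(\sqrt\varepsilon)\le\kappa(\varepsilon)$. Proposition 5 gives the bound on $\mathcal E(\mu)$, and Lemma 6 gives the bound on $v_{k,i}$. ∎

### Proof of Theorem 3

*Existence.* Only finitely many pairs $(k,i)$ can be reached. The families $\sigma=(\sigma_{k,i})$ indexed by these pairs form a convex, weakly compact set. Both $\mu$ and $v$ depend continuously on $\sigma$.

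Associate with $\sigma$ all families concentrated on the minimizers in (4). This set is nonempty and convex. The minimized functions are lower semicontinuous in $a$ and depend continuously on $\sigma$ in the uniform norm, so the correspondence has closed graph. The Kakutani–Fan–Glicksberg theorem gives a fixed point.

*The estimate.* Start from $X_0\sim\mu_0$. At $(t_k,x_i)$, use the jump law $\int P_a\,\sigma_{k,i}(da)$ and a control $\alpha_{k,i}$ attaining $c_k\big(x_i,\int a\,d\sigma_{k,i}\big)$. This is a move, and $X_k\sim\mu_k$. By convexity,
$$
\ell_k(x_i,\alpha_{k,i})\le\int c_k(x_i,a)\,\sigma_{k,i}(da).
$$
Summing (4) and using Lemma 6,
$$
\mathbb E\,\mathcal C^\mu\le\mathbb EV_0(X_0)\le\mathcal V[\mu]+Ch .
$$
Proposition 5, with $\lambda=\sqrt h$ in the definition of $\Psi$, gives $\mathcal E(\mu)\le C\kappa(\sqrt h)$. Lemma 6 gives the other estimate. ∎

### Proof of Theorem 4

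Take $h=\nu$, and choose $N$ so that $\nu/2\le\Delta t\le\nu$. Sample the process at the times $t_k$, and put $\alpha_k(t)=\mathbb E[\alpha(t)\mid\mathcal F_{t_k}]\in A$.

For $t\in[t_k,t_{k+1}]$, the conditional first and third moments of $|X_t-X_{t_k}|$ are $O(\nu)$ and $O(\nu^3)$. The conditional mean of a full step is $-\int_{I_k}\alpha_k$. We thus have a chain satisfying the first two hypotheses of Proposition 5, with $\mu=m^\nu$. By Jensen's inequality, its expected cost exceeds the optimal viscous cost by at most $C\nu$.

Choose a control, depending measurably on $X_0$ alone, that is $\nu$-optimal for $J^{m^\nu}$. A choice that is piecewise constant in $X_0$ exists because $J^{m^\nu}$ is uniformly Lipschitz in $x$. By (16), applied conditionally on $X_0$, its viscous cost is at most $\mathcal V[m^\nu]+C\nu$. So Proposition 5 applies with $\delta=C\nu$, which gives the first claim.

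For the second, let $m'(t)$ be the law of $X_t-\sqrt{2\nu}\,\mathsf B_t$. Then $W_2(m'(t),m^\nu(t))\le C\sqrt\nu$. Both $m'(t)$ and $m^*(t)$ are supported in $B_{\Lambda(1+T)}$, where $W_2^2\le Cd_1$. The triangle inequality concludes the proof. ∎

## 6. Sharpness

### Proof of Theorem 5

Take $d=1$, $T=2$, $A=[-1,1]$, $f=0$, and
$$
\ell(t,a)=\tfrac12(a-3)^2\ \text{ for }t<1,\qquad\ell(t,a)=\tfrac12a^2\ \text{ for }t\ge1 .
$$
Let $g=g(x)$ be even, bounded, semiconcave and 1-Lipschitz, with $g(x)=-|x|$ on $[-10,10]$. Then (A1), (A2) and (M) hold. Since $m_0$ is nonincreasing, $\kappa(r)=\int_1^{1+r}m_0$.

The exact, discrete and viscous value functions are all 1-Lipschitz in $x$. For $t<1$ we have $\partial_a\ell\le-2$. In all three problems, the optimal control on $[0,1)$ is therefore $a=1$.

In the exact problem, a player starting at $x\in(1,2]$ reaches $x-1>0$ at time $1$ and then uses $a=-1$. So $m^*(2)$ is supported in $[1,2]$. Any measure with mass $q$ on $(-\infty,0]$ thus satisfies $d_1\ge q$ and $W_2^2\ge q$ relative to $m^*(2)$.

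*Scheme MC.* Take $\Delta t=1/n$ and $\Delta x=2/n$. Each of the first $n$ jumps is $0$ or $-2/n$, with equal probability. So $X_n=X_0-1+S_n/n$, where $S_n$ is a simple random walk independent of $X_0$. By the central limit theorem, for large $n$,
$$
\mathbb P(X_n<0)\ge\kappa(n^{-1/2})\,\mathbb P(S_n\le-3\sqrt n)\ge c\,\kappa(\sqrt h).
$$
All reachable nodes lie in $[-10,10]$, and interpolation reproduces $-|x|$ exactly. Backward induction gives $v_{k,i}=-|x_i|-(2-t_k)/2$ at reachable nodes with $k\ge n$. At negative nodes the unique minimizer is $a=1$. Hence $X_n<0$ implies $X_N<0$, which proves the lower bound.

*Viscosity.* Here $X_1=X_0-1+\sqrt{2\nu}\,\mathsf B_1$, so
$$
\mathbb P(X_1<0)\ge\kappa(\sqrt\nu)\,\mathbb P(\mathsf B_1<-1).
$$
On $(1,2)$, the value function $v^\nu$ is an even classical solution of a uniformly parabolic equation. By the verification theorem, the optimal control is the bounded odd feedback $D_pH(t,\partial_xv^\nu)$. So if the process hits $0$ after time $1$, its subsequent law is symmetric. If it is negative at time $1$ and does not hit $0$, it stays negative. Thus
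$$
\mathbb P(X_2\le0)\ge\tfrac12\mathbb P(X_1<0)\ge c\,\kappa(\sqrt\nu).\qquad∎
$$

**Remark.** A term such as $\omega_R$ cannot be dropped from the value estimate in Theorem 2. Take $A=[-1,1]$, $f=g=0$ and $\ell=\frac12(a-b(t))^2$ with $|b|\le1$. Then $v=0$, whereas Scheme LG gives $v_{0,i}=\frac12\|b-\bar b\|_{L^2}^2$, with $\bar b$ the stepwise average of $b$.

On every mesh, the operator $b\mapsto b-\bar b$ has norm at least $\sqrt T$ from $L^\infty$ to $L^2$. By the uniform boundedness principle, no prescribed rate holds for all measurable $b$. Averaging $H$, as in Scheme MC, removes this obstruction.
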